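\documentclass[amsmath,amssymb,prd]{revtex4}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tot}{\Delta\phi_\text{tot}}
\newcommand{\sep}{\Delta\phi_\text{separation}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact Phase Shifts for Atom Interferometers in Curved Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atom interferometers can now resolve space-time curvature, yet their relativistic phase shift has been found exactly only in flat space. We remove this restriction within the usual semi-classical and short pulse approximations. In any space-time and for any pulse sequence, we express the phase shift exactly in terms of trajectories that interpolate between the two arms. We then solve the vertical interferometer in elementary functions, to all orders in velocity, recoil, and field strength, for Bragg, Raman, and single-photon transitions. The solution is explicit for constant curvature and requires one Kepler-type equation per path segment in the Schwarzschild metric. Near the earth we recover 28 of the 30 terms tabulated by Dimopoulos, Graham, Hogan, and Kasevich, and we correct the other two. We also show that, for any post-Newtonian parameters $\beta$ and $\gamma$, every vertical phase shift is reproduced exactly by a local vacuum solution of Einstein's equations. A three-axis measurement breaks this degeneracy, and we find its signal to be $(2\beta-\gamma-3)g^2$.
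\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Light-pulse atom interferometers have become large enough to detect the tidal force across the wavefunction of a single atom \cite{Asenbaum}. Using them to test general relativity (GR) requires a calculation in which the atoms, the light, and the gravitational field are all relativistic. Dimopoulos, Graham, Hogan, and Kasevich (DGHK) gave a covariant prescription for this \cite{DGHKprl,DGHK} and used computer algebra to obtain thirty terms of the phase shift in the earth's field. Their expansion has since been extended in several directions \cite{Tan,Roura,Werner,Badurina,Niehof}.

Recently Swan and Hogan found the first non-trivial exact relativistic phase shifts \cite{SH}. For example, take an atom of mass $m$, transition frequency $\omega_a$, and initial rapidity $\eta$, driven on a single-photon transition by a laser with proper acceleration $a$. Apart from the phase programmed into the laser, their Mach-Zehnder phase shift for pulse spacing $T$ is
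\begin{equation}
\label{Eqn:SH}
\Delta\phi_\text{flat}= e^{\eta}\,\omega_a\left(1+\frac{\omega_a}{2m}\right)\frac{\left(1-e^{-aT}\right)^2}{a}.
\end{equation}
All their solutions assume flat space-time. In a 10 m fountain, however, the fractional correction from curvature is about a hundred times larger than the relativistic correction $aT/c$. Moreover, a resonantly chirped laser cancels Eq.~\eqref{Eqn:SH} identically \cite{SH}, and the signal that remains is then due entirely to curvature.

In this paper we find exact phase shifts in curved space-time. As in \cite{SH}, `exact' means that nothing is approximated beyond the semi-classical and short pulse limits. We do not treat finite pulse duration or wavepacket corrections.

Section \ref{Sec:general} gives a phase shift formula valid in any metric. Section \ref{Sec:exact} solves the vertical interferometer in the Schwarzschild metric and at constant curvature, and uses only the definitions in Section \ref{Sec:dynamics}. Section \ref{Sec:earth} applies the general formula to the earth's field. Section \ref{Sec:measurement} determines what such experiments can say about the field equations, and Section \ref{Sec:summary} compares our results with earlier work. We take $\hbar=c=1$ and signature $(+,-,-,-)$.

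\section{Atom Interferometry in a General Space-Time}
\label{Sec:general}

\subsection{Dynamics of the Interferometer}
\label{Sec:dynamics}

Between pulses the atom follows a geodesic, and its wavefunction is proportional to $e^{-iS}$ with $p_\mu=\partial_\mu S$. Pulse $j=1,\dots,n$ acts on a null hypersurface $\Sigma_j=\{h_j=0\}$, the front of the light from the pulsed (control) laser. For a two-photon transition, the second (passive) laser is already on when this front arrives.

On $\Sigma_j$ the pulse adds $\epsilon_j\Phi_j$ to $S$, where $\Phi_j$ is the laser phase, or the difference of the two laser phases \cite{DGHK}. The number $\epsilon_j$ is $+1$, $-1$, or $0$ for a transition, its reverse, or no transition. An arm of the interferometer is specified by the $\epsilon_j$ and by the rest masses $m_j$ after each pulse, which include the internal energy.

This rule also fixes the recoil. Differentiating it along $\Sigma_j$ relates the momenta just before and after the pulse:
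\begin{equation}
\label{Eqn:kick}
p_j^+=p_j^-+\epsilon_j\,d\Phi_j+\lambda_j\,dh_j,\qquad (p_j^+)^2=m_j^2 .
\end{equation}
Since $dh_j$ is null, the mass shell condition is linear in $\lambda_j$. On resonance $\lambda_j=0$, and Eq.~\eqref{Eqn:kick} is ordinary four-momentum conservation. Off resonance, $\lambda_j\,dh_j$ shifts the frequency of the control photon, so the atom selects the resonant Fourier component of the short pulse.

Let $x_j$ be the point where an arm meets $\Sigma_j$, and let $\tau_j$ be the proper time from $x_j$ to $x_{j+1}$. The propagation and laser phases of the arm add up to
\begin{equation}
\label{Eqn:S}
S=\sum_{j=1}^{n-1}m_j\tau_j+\sum_{j=1}^n\epsilon_j\Phi_j(x_j).
\end{equation}
The upper ($u$) and lower ($l$) arms share $x_1$, $p_1^-$, and the final mass. Their endpoints need not coincide, so we join $x_n^l$ to $x_n^u$ by the short geodesic $\xi$, affinely parameterized on $[0,1]$. The total phase shift is
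\begin{equation}
\label{Eqn:total}
\tot=S^u-S^l+\sep,\qquad
\sep=-\tfrac12\left[p_n^{+,l}\cdot\dot\xi(0)+p_n^{+,u}\cdot\dot\xi(1)\right].
\end{equation}
This is the definition of \cite{DGHK,SH}, with the two output momenta averaged by parallel transport. It does not depend on coordinates.

\subsection{Relativistic Phase Shift Calculation}

\subsubsection{Phase Shift Formulae}

Write $\Delta\epsilon_j=\epsilon_j^u-\epsilon_j^l$ and $\Delta m_j^2=(m_j^u)^2-(m_j^l)^2$. For $0\le s\le1$ define an auxiliary arm by
\begin{equation}
\epsilon_j(s)=\epsilon_j^l+s\,\Delta\epsilon_j,\qquad m_j^2(s)=(m_j^l)^2+s\,\Delta m_j^2 .
\end{equation}
It has the same initial conditions as the real arms, follows geodesics, and recoils according to Eq.~\eqref{Eqn:kick}. We assume that each auxiliary arm is time-like and meets the fronts in order, and that the endpoints lie in one convex normal neighborhood. Everything then depends smoothly on $s$. Define
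\begin{equation}
\label{Eqn:F}
F(s)=\sum_{j=1}^n\Delta\epsilon_j\,\Phi_j\big(x_j(s)\big)+\sum_{j=1}^{n-1}\frac{\Delta m_j^2}{2m_j(s)}\,\tau_j(s).
\end{equation}
We will show that, in any metric and for any motion or chirp of the lasers,
\begin{equation}
\label{Eqn:exact}
\tot=\int_0^1F(s)\,ds+\mathcal{A},\qquad
\mathcal{A}=\int_0^1p_n^+\cdot\frac{dx_n}{ds}\,ds+\sep .
\end{equation}
The large rest mass phases have cancelled from $F$. The term $\mathcal{A}$ involves only the output states. For motion along a line, it is the phase space area between the curve of output states and its chord.

The term $\mathcal{A}$ is absent if we ask instead for the phase of the fringe at a given point $x\in\Sigma_n$. Let the incident wave have phase $S_\text{in}$. For each $s$, choose the arm that starts with $p_1^-=dS_\text{in}$ and ends at $x$, assuming no caustic is encountered as $s$ varies. With $F$ evaluated on these arms,
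\begin{equation}
\label{Eqn:fringe}
\Delta\phi(x)=\int_0^1F(s)\,ds .
\end{equation}

Finally, the middle arm alone gives
\begin{equation}
\label{Eqn:mid}
\tot=F(\tfrac12)+\mathcal{R},
\end{equation}
where $\mathcal{R}$ is of third order in the differences $\Delta\epsilon_j\Phi_j$ and $\Delta m_j^2$ between the arms. Thus $F(\frac12)$ contains the leading phase shift and its entire first recoil correction, each to all orders in velocity and curvature.

\subsubsection{Proof}

Consider a smooth family of arms with the fronts held fixed. Moving the ends of a geodesic segment changes $m_j\tau_j$ by $p_{j+1}^-\cdot\delta x_{j+1}-p_j^+\cdot\delta x_j$. Collecting the terms at each vertex, the variation of Eq.~\eqref{Eqn:S} is
\begin{equation}
\delta S=\delta_0S+p_n^+\cdot\delta x_n-p_1^-\cdot\delta x_1+\sum_{j=1}^n\left(p_j^-+\epsilon_j\,d\Phi_j-p_j^+\right)\cdot\delta x_j .
\end{equation}
Here $\delta_0S$ is the change from varying $\epsilon_j$, $m_j$, $\Phi_j$, or the metric at fixed world-line. By Eq.~\eqref{Eqn:kick}, each term in the sum is $-\lambda_j\,dh_j\cdot\delta x_j$. This vanishes because $x_j$ stays on $\Sigma_j$, so
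\begin{equation}
\label{Eqn:variation}
\delta S=\delta_0S+p_n^+\cdot\delta x_n-p_1^-\cdot\delta x_1 .
\end{equation}

For the auxiliary arms $\delta_0S=F(s)\,\delta s$. If $x_1$ is fixed, integrating over $s$ and adding $\sep$ gives Eq.~\eqref{Eqn:exact}. If instead $x_n=x$ is fixed, the phase of the wave at $x$ is $S_\text{in}(x_1)+S$. The variation of $S_\text{in}(x_1)$ cancels the last term of Eq.~\eqref{Eqn:variation}, which gives Eq.~\eqref{Eqn:fringe}.

For Eq.~\eqref{Eqn:mid}, let $\varphi(\nu)$ be the phase shift \eqref{Eqn:total} between the arms $s=(1+\nu)/2$ and $s=(1-\nu)/2$. The parameter $\nu$ scales all differences between the arms at fixed middle arm, and $\varphi(1)=\tot$. Exchanging the arms reverses the sign of Eq.~\eqref{Eqn:total}, so $\varphi$ is odd. At $\nu=0$ the derivative of $S^u-S^l$ is $F(\frac12)+p_n^+\cdot dx_n/ds$, and that of $\sep$ is $-p_n^+\cdot dx_n/ds$. Hence $\varphi(\nu)=\nu F(\frac12)+\OO(\nu^3)$, and Taylor's theorem gives $|\mathcal{R}|\le\frac16\max_{0\le\nu\le1}|\varphi'''(\nu)|$.

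\section{Exact Solutions in a Static Gravitational Field}
\label{Sec:exact}

\subsection{The Vertical Interferometer}

Suppose the atoms and the light move in a static, totally geodesic surface with one time and one space dimension. Examples are the radial plane of any static spherical metric and the symmetry axis of the Kerr metric. The metric on such a surface is $N^2dt^2-d\ell^2$. Setting $f=N^2$ and $dr=N\,d\ell$ gives
\begin{equation}
\label{Eqn:metric}
ds^2=f\,dt^2-\frac{dr^2}{f}=f\,du^2+2\,du\,dr,\qquad u=t-z,\qquad z=\int\frac{dr}{f}.
\end{equation}
We put the control laser at $r=z=0$ and normalize $f(0)=1$. An upward pulse is then a line of constant $u$, where $u$ is its emission time on the laser's clock. The coordinate $r$ is an affine parameter along the pulse, and $z$ is the radar distance. Define
\begin{equation}
\label{Eqn:G}
G(r)=\tfrac12\,\partial_rf=a-\Gamma r-\tfrac12\Gamma_1r^2-\cdots .
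\end{equation}
Here $a$ is the laser's proper acceleration, $\Gamma$ is the tidal curvature at the laser, and $\Gamma_1$ is its gradient. All three are invariants.

With $u$ as time and a prime for $d/du$, the Lagrangian is $m\sqrt{f+2r'}$. The momentum conjugate to $r$ is $p=m\,du/d\tau>0$, and the equations of motion are
\begin{equation}
\label{Eqn:eom}
r'=\frac{m^2}{2p^2}-\frac f2,\qquad p'=Gp,\qquad \tau'=\frac mp,\qquad
\EE=\frac{m^2}{2p}+\frac{fp}{2}=\text{const}.
\end{equation}
An atom with velocity $w=dz/dt=\tanh\eta$, as measured by a local static observer, has $p=me^{-\eta}/\sqrt f$.

The phase of the control laser depends only on $u$. The downward passive light has phase $\omega_2(u+2z)$, where $\omega_2$ is its frequency at $r=0$. On the front of pulse $j$ we therefore have $\Phi_j=\theta_j-kz$, with $\theta_j$ constant and $k=2\omega_2$. Eq.~\eqref{Eqn:kick} becomes
\begin{equation}
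\label{Eqn:kick1d}
p\;\to\;p-\epsilon_j\,\frac{k}{f(r)},\qquad m\to m_j .
\end{equation}
Let the two atomic states have masses $m_g$ and $m_e=m_g+\omega_a$. Bragg transitions have $\omega_a=0$, single-photon transitions have $k=0$, and Raman transitions have both nonzero. For a downward control pulse we reflect $r$. The front is then a line of constant $u+2z$, and Eq.~\eqref{Eqn:kick1d} applies to $m\,d(u+2z)/d\tau=m^2/(fp)$ in place of $p$.

The Mach-Zehnder sequence has pulses at $u=0,T,2T$. In the slow output port, $\epsilon^u=(1,-1,0)$ and $\epsilon^l=(0,1,-1)$. Labeling the upper arm ACE and the lower arm ABD as in \cite{DGHK}, Eq.~\eqref{Eqn:total} reads
\begin{align}
\label{Eqn:MZ}
\tot={}&\Theta+m_e\tau_{AC}+m_g\tau_{CE}-m_g\tau_{AB}-m_e\tau_{BD}-k\,(z_A-z_B-z_C+z_D)\nonumber\\
&-\frac12\left(p_E+p_D+\frac{k}{f(r_D)}\right)(r_E-r_D).
\end{align}
The momenta $p_D$ and $p_E$ are taken just before the last pulse. The programmed phase $\Theta=\theta_1-2\theta_2+\theta_3$ contains any chirp of the control laser and vanishes for fixed frequencies. It remains to find the endpoint and proper time of one free segment. Doing so solves Eq.~\eqref{Eqn:MZ}, and any other vertical pulse sequence as well.

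\subsection{The Schwarzschild Metric}

In this subsection we use the standard coordinates, with $f=1-r_s/r$ and $z=r+r_s\ln(r/r_s-1)$. For a laser at $r_L$, this only requires replacing the measured $T$ and $k$ by $T/\sqrt{f(r_L)}$ and $k\sqrt{f(r_L)}$.

Consider a segment that starts at $(r_0,p_0)$ with mass $m$ and energy $\EE<m$. Define $b=\sqrt{m^2-\EE^2}$, $Q(p)=p^2-2\EE p+m^2$, and
\begin{align}
\label{Eqn:U}
\mathcal{U}(p)&=r_s\left[\ln \frac{Q}{m^2}+\frac{\EE(3m^2-2\EE^2)}{b^3}\arctan\frac{p-\EE}{b}+\frac{\EE(4\EE^2-3m^2)\,p+m^2(m^2-2\EE^2)}{b^2Q}\right],\\
\label{Eqn:Tau}
\mathcal{T}(p)&=m\,r_s\left[\frac{m^2}{b^3}\arctan\frac{p-\EE}{b}+\frac{(2\EE^2-m^2)\,p-\EE m^2}{b^2Q}\right].
\end{align}
After an interval $\Delta u$, the endpoint $(r_1,p_1)$ and elapsed proper time are given by
\begin{equation}
\label{Eqn:Schw}
\mathcal{U}(p_1)-\mathcal{U}(p_0)=\Delta u,\qquad r_1=\frac{r_s\,p_1^2}{Q(p_1)},\qquad \tau=\mathcal{T}(p_1)-\mathcal{T}(p_0).
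\end{equation}
Eqs.~\eqref{Eqn:kick1d}--\eqref{Eqn:Schw} are the exact Schwarzschild phase shift, valid at any field strength outside the horizon.

To prove this we use $p$ as the parameter along the geodesic. It increases monotonically, even at the top of the fountain. The energy equation gives $f=2\EE/p-m^2/p^2$, so $r=r_sp^2/Q$ and $G=r_s/2r^2=Q^2/(2r_sp^4)$. Eq.~\eqref{Eqn:eom} then becomes
\begin{equation}
du=\frac{2r_s\,p^3}{Q^2}\,dp,\qquad d\tau=\frac{2mr_s\,p^2}{Q^2}\,dp .
\end{equation}
Since $Q=(p-\EE)^2+b^2$, these rational functions integrate to Eqs.~\eqref{Eqn:U} and \eqref{Eqn:Tau}.

The function $\mathcal{U}$ is increasing and unbounded, so the first equation in \eqref{Eqn:Schw} has exactly one root. It plays the role of Kepler's equation, which is needed even for Newtonian radial fall. If a segment ends on a downward pulse, one solves for a given value of $u+2z$ instead. Unbound atoms are covered by analytic continuation in $\EE$.

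\subsection{Constant Curvature}

The relativistic version of a uniform gravity gradient is $f=1+2ar-\Gamma r^2$. This describes an accelerated laboratory in de Sitter space for $\Gamma>0$, which is the sign on the earth. The case $\Gamma<0$ follows by continuation. For a segment of duration $T$, define
\begin{equation}
\kappa=\sqrt{a^2+\Gamma},\qquad \chi=\cosh\frac{\kappa T}{2},\qquad \sigma=\frac1\kappa\sinh\frac{\kappa T}{2},\qquad
Y=\chi+\sigma G(r),\qquad \mu=\frac{\sigma m\sqrt\Gamma}{p}.
\end{equation}
The variable $Y$ is linear in $r$ and so labels the atom's position. Free fall is then the rational map
\begin{equation}
\label{Eqn:map}
p\to(Y^2-\mu^2)\,p,\qquad Y\to2\chi-\frac{Y}{Y^2-\mu^2},\qquad\text{with}\qquad \tau=\frac{2}{\sqrt\Gamma}\artanh\frac{\mu}{Y},
\end{equation}
provided $Y>\mu$, so that the pulse catches the atom. The radar distance is $z=\kappa^{-1}[\artanh(a/\kappa)-\artanh(G/\kappa)]$. Every term of Eq.~\eqref{Eqn:MZ} is now explicit for all three types of transition.

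To prove Eq.~\eqref{Eqn:map}, note that $G^2+\Gamma f=\kappa^2$. By Eq.~\eqref{Eqn:eom}, the combinations $X_\pm=G\pm m\sqrt\Gamma/p$ then obey the decoupled equations $X_\pm'=\frac12(\kappa^2-X_\pm^2)$. Their solutions are
\begin{equation}
X_\pm=\frac{2y_\pm'}{y_\pm},\qquad y_\pm(u)=\cosh\frac{\kappa u}{2}+\frac{X_\pm(0)}{\kappa}\sinh\frac{\kappa u}{2}.
\end{equation}
It follows that $(\ln y_+y_-)'=G=(\ln p)'$ and $(\ln y_+/y_-)'=\sqrt\Gamma\,\tau'$. Since $y_\pm(T)=Y\pm\mu$, these give the formulae for $p$ and $\tau$. We also have $2\sigma y_\pm'(T)=\chi\,y_\pm(T)-1$, so $\sigma X_\pm(T)=\chi-1/(Y\pm\mu)$. Averaging over the two signs gives the formula for $Y$.

As an example we write out the generalization of Eq.~\eqref{Eqn:SH}. Take $k=0$ and start the atom at the laser, so that $p_0=m_ge^{-\eta}$ and $Y=\chi+\sigma a$. For $i=g,e$ let
\begin{equation}
\mu_i=\frac{\sigma m_i\sqrt\Gamma}{p_0},\qquad Z_i=2\chi\,(Y^2-\mu_i^2)-Y,\qquad
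P_e=\frac{Z_e^2-\mu_g^2}{Y^2-\mu_e^2},\qquad P_g=\frac{Z_g^2-\mu_e^2}{Y^2-\mu_g^2}.
\end{equation}
Applying Eq.~\eqref{Eqn:map} twice, the arm that spends its first segment in state $i$ ends with momentum $p_0P_i$ and position variable $2\chi-Z_i/P_i$. Eq.~\eqref{Eqn:MZ} becomes
\begin{align}
\label{Eqn:clock}
\tot={}&\Theta+\frac{2}{\sqrt\Gamma}\left[m_e\left(\artanh\frac{\mu_e}{Y}-\artanh\frac{\mu_e}{Z_g}\right)-m_g\left(\artanh\frac{\mu_g}{Y}-\artanh\frac{\mu_g}{Z_e}\right)\right]\nonumber\\
&-\frac{p_0\,(P_e+P_g)}{2\sigma\Gamma}\left(\frac{Z_e}{P_e}-\frac{Z_g}{P_g}\right).
\end{align}
This holds to all orders in $aT$, $\Gamma T^2$, $\eta$, and $\omega_a/m_g$.

As a check, let $\Gamma\to0$. Then $Y\to e^{aT/2}$, $Z_i\to Y^3$, $P_i\to Y^4$, and $Z_e/P_e-Z_g/P_g\simeq(\mu_e^2-\mu_g^2)(Y^{-5}-Y^{-7})$. The propagation term tends to $2\Delta\phi_\text{flat}$ and the separation term to $-\Delta\phi_\text{flat}$, which recovers Eq.~\eqref{Eqn:SH}.

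\section{Relativistic Effects Near the Earth}
\label{Sec:earth}

\subsection{Interferometer Calculation for an Arbitrary Field Profile}

A real laboratory has a general profile $G(r)$, for which Eq.~\eqref{Eqn:mid} is most convenient. In the Mach-Zehnder sequence the middle arm has $\epsilon_2=0$, and it has the same mass $m_*^2=(m_g^2+m_e^2)/2$ on both segments. It is therefore a single geodesic.

Along any geodesic $\EE=m\sqrt f\cosh\eta$, so $1/p=\EE(1+w)/m^2$. Using $p'=Gp$ and $du=(1-w)\,dt$, we find
\begin{equation}
\label{Eqn:w}
w'=-G\,(1+w),\qquad z'=\frac{w}{1-w},\qquad z''=-G\,\frac{1+w}{(1-w)^2},\qquad \tau''=-\frac{\EE}{m}\,G\,(1+w).
\end{equation}
Eq.~\eqref{Eqn:F} contains only second differences of $z$ and $\tau$. These have the form $z(0)-2z(T)+z(2T)=\int_0^{2T}\Lambda\,z''\,du$, where $\Lambda(u)=T-|u-T|$. Therefore
\begin{equation}
\label{Eqn:resummed}
\tot=\Theta+\int_0^{2T}\Lambda(u)\,G\big(r(u)\big)\left[k\,\frac{1+w}{(1-w)^2}+\frac{\EE\,(m_e^2-m_g^2)}{2m_*^2}\,(1+w)\right]du+\mathcal{R},
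\end{equation}
evaluated on the middle geodesic, with $\mathcal{R}$ cubic in $k$ and $\omega_a$.

To expand this, start the atom at $r=0$ with velocity $w_L$, and write $m=m_g$. We count $w_L$, $k/m$, $\omega_a/k$, and the dimensionless coefficients $aT$, $\Gamma T^2$, $\Gamma_1T^3,\dots$ as order $\varepsilon$. By Eq.~\eqref{Eqn:kick1d}, the mean velocity of the two arms just after the first pulse is
\begin{equation}
\label{Eqn:w0}
w_0=w_L+\frac{k\,(1+w_L)+\omega_a}{2m}+\frac{k^2}{4m^2}+\OO(\varepsilon^3).
\end{equation}
Table \ref{Tab:phases} lists all of $\tot-\Theta$ through order $\varepsilon^3kT$, including the contribution of $\mathcal{R}$. It is derived in Appendix \ref{App:expansion}.

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}
\hline
& Phase Shift & Size (rad) & Interpretation & Terms of \cite{DGHK}\\
\hline
1. & $(k+\omega_a)\,aT^2$ & $3\times10^8$ & acceleration & 1, 7, 8\\
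2. & $-(k+\omega_a)\,\Gamma\left(w_0T^3-\frac7{12}aT^4\right)$ & $1\times10^3$ & curvature & 2, 3, 6, 16, 17, 19--24\\
3. & $(3k+\omega_a)\,a\left(w_0T^2-aT^3\right)$ & $3\times10^1$ & 1st order Doppler & 4, 5, 9, 13, 14, 26--30\\
4. & $-k\Gamma_1\left(\frac7{12}w_0^2T^4-\frac34aw_0T^5+\frac{31}{120}a^2T^6\right)$ & $6\times10^{-3}$ & curvature gradient & 10, 15\\
5. & $-k\Gamma^2\left(\frac14w_0T^5-\frac{31}{360}aT^6\right)$ & $2\times10^{-3}$ & curvature squared & \\
6. & $-k\Gamma\left(4w_0^2T^3-\frac{35}4aw_0T^4+\frac{15}4a^2T^5\right)$ & $2\times10^{-4}$ & curvature $\times$ Doppler & 11, 12, 24, 25\\
7. & $ka\left(5w_0^2T^2-13aw_0T^3+\frac{91}{12}a^2T^4\right)$ & $3\times10^{-6}$ & 2nd order Doppler & 16--18\\
8. & $-\frac{k^3}{m^2}\left(\frac14\Gamma T^3+\frac1{48}\Gamma_1T^4\right)$ & $1\times10^{-11}$ & 2nd order recoil & \\
\hline
\end{tabular}
\caption{\label{Tab:phases} The Mach-Zehnder phase shift in invariant variables. The size is the magnitude of the first term in each row for $^{87}$Rb with $k=4\pi/(780\text{ nm})$, $T=1.3$ s, $w_0=13$ m/s, $a=9.8\text{ m/s}^2$, $\Gamma=3.1\times10^{-6}\text{ s}^{-2}$, and $\Gamma_1=-1.4\times10^{-12}\text{ m}^{-1}\text{s}^{-2}$. The last column gives the entries of Table I of \cite{DGHK} to which the row contributes.}
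\end{center}
\end{table}

\subsection{Post-Newtonian Effects and Interpretation}

The radial part of the parameterized post-Newtonian (PPN) metric used by DGHK is
\begin{equation}
\label{Eqn:PPN}
ds^2=(1+2\phi+2\beta\phi^2)\,dt^2-(1-2\gamma\phi)\,dR^2,
\end{equation}
where $\phi(R)$ is the Newtonian potential and $g=-\partial_R\phi$. Using $G=dN/d\ell$, with $N$ normalized to one at the laser, we find to post-Newtonian order
\begin{equation}
\label{Eqn:dictionary}
a=-g\left[1+(2\beta+\gamma-2)\phi\right],\qquad
\Gamma=(\partial_Rg)\left[1+(2\beta+2\gamma-2)\phi\right]-(2\beta+\gamma-1)\,g^2 .
\end{equation}
To the accuracy needed, $\Gamma_1=\partial_R^2g$. Their other variables are related to ours by $k=k_\text{eff}-\omega_\text{eff}$ and $w_L=(1-\gamma\phi)v_L$. Here we read their launch velocity as $v_L=dR/d\tau$, as in their formula for the velocity after the first pulse, although their text writes $dR/dt$.

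Substituting these relations and Eq.~\eqref{Eqn:w0} into Table \ref{Tab:phases} reproduces 28 of the 30 entries in Table I of \cite{DGHK}, with $\omega_\text{eff}\approx\omega_a$ in their term 26. For example, row 1 gives their term 8, $(2-2\beta-\gamma)k_\text{eff}\,g\phi T^2$. Rows 2 and 7 give $k_\text{eff}\,g^3T^4$ the coefficient
\begin{equation}
\tfrac7{12}(2\beta+\gamma-1)-\tfrac{91}{12}=-7-\tfrac7{12}(2-2\beta-\gamma),
\end{equation}
which is the sum of their terms 17 and 23.

The exceptions are terms 24 and 25. From rows 2 and 6 we obtain
\begin{equation}
\label{Eqn:corrected}
-\frac{9k_\text{eff}^2}{2m}(\partial_Rg)\,v_LT^3-\frac{35k_\text{eff}^2}{8m}(\partial_Rg)\,gT^4,
\end{equation}
where DGHK have the coefficients $-\frac72$ and $-\frac{27}8$. The difference comes from their recoil rule, which departs from Eq.~\eqref{Eqn:kick} off resonance. Appendix \ref{App:recoil} shows that their rule gives precisely their coefficients in the slow output port, but different ones in the fast port. The mismatch between the ports is only $5\times10^{-8}$ rad here, but conservation of probability forbids it.

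The $T^5$ and $T^6$ terms in rows 4--6 do not appear in the DGHK table, although they are as large as $8\times10^{-3}$ rad. Row 8 is negligible for two photon recoils but grows as $k^3$. Its first term is relativistic, and reaches $2\times10^{-3}$ rad for an idealized beamsplitter that transfers 1000 recoils at once.

Eq.~\eqref{Eqn:resummed} also explains the coefficients 1, 3, and 5 that DGHK found for $k_\text{eff}\,gT^2$, $k_\text{eff}\,gv_LT^2$, and $k_\text{eff}\,gv_L^2T^2$. They begin the series
\begin{equation}
\frac{1+w}{(1-w)^2}=\sum_{j\ge0}(2j+1)\,w^j .
\end{equation}
This Doppler factor is the same in every static metric, including an accelerated laboratory in flat space. The cancellation of $\gamma$ from the $v_L^2$ term, observed in \cite{DGHK}, therefore persists to all orders in the locally measured velocity.

\section{Measurement Strategies}
\label{Sec:measurement}

\subsection{Vertical Measurements}

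The parameters $\beta$ and $\gamma$ do not appear in Table \ref{Tab:phases}. One might hope to isolate them at higher order, or with a different pulse sequence. The following result rules this out. \emph{Let $f(r)$ be positive and analytic on a closed interval containing the apparatus. Then there is a local solution of the vacuum Einstein equations in which every vertical interferometer has exactly the same phase shift as in the metric \eqref{Eqn:metric}.}

The proof uses Weyl's solutions \cite{Weyl}. If $U(\rho,r)$ is an axisymmetric harmonic function of flat cylindrical coordinates $(\rho,r,\vartheta)$, then
\begin{equation}
ds^2=e^{2U}dt^2-e^{-2U}\left[e^{2K}(d\rho^2+dr^2)+\rho^2d\vartheta^2\right],\qquad
K=\int_0^\rho\left[(\partial_\rho U)^2-(\partial_rU)^2\right]\rho\,d\rho,
\end{equation}
is a vacuum metric that is regular on the axis. Choose
\begin{equation}
U(\rho,r)=\frac1{4\pi}\int_0^{2\pi}\ln f(r+i\rho\cos\alpha)\,d\alpha ,
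\end{equation}
which exists for small $\rho$ by analyticity. It is real because $\alpha\to\pi-\alpha$ conjugates the integrand. It is harmonic because it is an average of analytic functions of $r+ix\cos\alpha+iy\sin\alpha$, each of which solves Laplace's equation.

On the axis $e^{2U}=f$ and $K=0$, so the metric there is $f\,dt^2-dr^2/f$. The axis is the fixed set of the rotations and is therefore totally geodesic. All vertical trajectories, recoils, and phases depend only on this two-dimensional metric, which completes the proof.

A vertical interferometer can still test the equivalence principle, including whether atoms and light see the same metric. To constrain $\beta$ or $\gamma$, however, it needs outside information that excludes the Weyl solution. By Eq.~\eqref{Eqn:dictionary}, a model of the source would have to predict the Newtonian field to a fractional accuracy better than $|\phi|\sim10^{-9}$.

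\subsection{The Divergence Configuration}

DGHK proposed isolating the non-linearity of gravity by adding the signals of three orthogonal gradiometers. We can calculate this sum in any static metric $ds^2=N^2dt^2-h_{ij}dx^idx^j$, in the limit of short interrogation time, short baseline, and small recoil. Let the three beams cross at a point where $N=1$, and refer all times and frequencies to a clock there. The result is
\begin{equation}
\label{Eqn:div}
\mathcal{D}=R_{\hat0\hat0}-2a^2,
\end{equation}
where $a=|\nabla N|$ and $R_{\hat0\hat0}=\nabla^2N/N$ is the Ricci component seen by a static observer. Here $\nabla$ is the covariant derivative of $h_{ij}$.

To show this, consider counter-propagating Bragg beams whose phases depend on $t\mp z(\mathbf{x})$. The eikonal equation is $|\nabla z|=1/N$, so $\mathbf{n}=N\nabla z$ is the unit vector along the beam. Let the middle geodesic start from rest, so that its initial coordinate acceleration is $-N\nabla N$. Eq.~\eqref{Eqn:F} then gives $F(\frac12)-\Theta=kT^2\,\mathbf{n}\cdot\nabla N+\OO(T^3)$.

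A gradiometer measures the derivative of $\mathbf{n}\cdot\nabla N$ along the beam. Differentiating the eikonal equation gives the bending of the light, $(\mathbf{n}\cdot\nabla)\mathbf{n}=[\mathbf{n}(\mathbf{n}\cdot\nabla N)-\nabla N]/N$. At the crossing point, therefore,
\begin{equation}
\mathbf{n}\cdot\nabla(\mathbf{n}\cdot\nabla N)=n^in^j\nabla_i\nabla_jN+(\mathbf{n}\cdot\nabla N)^2-a^2 .
\end{equation}
Summing over three orthonormal directions gives Eq.~\eqref{Eqn:div}.

The isotropic PPN metric has $N\propto1+\phi+(\beta-\frac12)\phi^2$ and $h_{ij}=(1-2\gamma\phi)\delta_{ij}$. Outside matter, at leading order,
\begin{equation}
R_{\hat0\hat0}=\partial_i\left[\big(1+(2\beta-\gamma-1)\phi\big)\,\partial_i\phi\right]=(2\beta-\gamma-1)\,g^2,
\qquad \mathcal{D}=(2\beta-\gamma-3)\,g^2 .
\end{equation}
The isotropic form is needed here. Completing Eq.~\eqref{Eqn:PPN} with the angular part $R^2d\Omega^2$, as in \cite{DGHK}, leaves vertical phases unchanged but gives $R_{\hat0\hat0}=(2\beta+\gamma-1)g^2$, which does not vanish at $\beta=\gamma=1$.

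In GR the signal is $-2g^2/c^2\approx-2\times10^{-15}\text{ s}^{-2}$. It comes entirely from the falling of the horizontal beams, and an accelerated laboratory in flat space would see the same value. A departure from it measures $2\beta-\gamma-1$ without a model of the earth's mass distribution. We have neglected rotation and other backgrounds, and make no claim about feasibility.

\section{Summary and Comparison}
\label{Sec:summary}

The closest earlier work is that of Swan and Hogan \cite{SH}, who used light-cone coordinates to solve single-photon, two-photon, and large momentum transfer sequences in flat space. They also discuss off-resonant transitions, while our comparison has been with their resonant result \eqref{Eqn:SH}. They leave curvature to perturbation theory. Eqs.~\eqref{Eqn:Schw}, \eqref{Eqn:map}, and \eqref{Eqn:clock} include it to all orders, and to our knowledge they give the first exact relativistic phase shifts for a light-pulse interferometer in curved space-time. These closed forms are limited to vertical motion in a static field. Eqs.~\eqref{Eqn:exact} and \eqref{Eqn:fringe} also cover rotation and time dependence, but leave an integral to be done.

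The definition of the phase shift and the divergence configuration are due to DGHK \cite{DGHK}. The idea of choosing a time coordinate in which the control pulse is instantaneous is due to Tan, Shao, and Hu \cite{Tan}. They used it perturbatively and supplied further gradient and rotation terms, and we claim no priority for the individual terms in rows 1--7 of Table \ref{Tab:phases}. Werner \emph{et al.} \cite{Werner} treated general elastic sequences in the PPN metric through order $c^{-2}$, stressed the use of locally measured quantities, and also compared with the DGHK table. Niehof, Derr, and Giese \cite{Niehof} studied how the finite speed of light combines with the resonance conditions, and Badurina \emph{et al.} \cite{Badurina} treated arbitrary linearized metrics. All of these calculations stop at finite order in $1/c$ or in the field.

Eq.~\eqref{Eqn:mid} is a covariant counterpart of the midpoint theorem for quadratic Hamiltonians \cite{Antoine,Overstreet}. Roura \cite{Roura} has related the single-photon phase shift to the proper time along the midpoint trajectory. Our proof combines the familiar stationarity of the action \cite{Storey,Jaekel} with the standard device of integrating over a coupling constant. The integrability of radial geodesics and the construction of Weyl metrics from axis data are classical, as is the use of the trace of the tidal tensor as a null test \cite{Paik,Mashhoon}. Our contribution is to carry these through to the phase shift, with the recoil and the propagation of the light included.

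\appendix

\section{Earth Field Expansion}
\label{App:expansion}

Let $w_*$ be the initial velocity of the middle geodesic. Iterating Eq.~\eqref{Eqn:w}, and noting that $r-z=\OO(\varepsilon^3T)$, gives through order $\varepsilon^2$
\begin{align}
w&=w_*-au-aw_*u+\tfrac12a^2u^2+\Gamma\left(\tfrac12w_*u^2-\tfrac16au^3\right),\\
r&=w_*u-\tfrac12au^2+w_*^2u-\tfrac32aw_*u^2+\tfrac12a^2u^3+\Gamma\left(\tfrac16w_*u^3-\tfrac1{24}au^4\right).
\end{align}
To the order required, the integrand of Eq.~\eqref{Eqn:resummed} is
\begin{equation}
\Lambda\left(a-\Gamma r-\tfrac12\Gamma_1r^2\right)\left[k\,(1+3w+5w^2)+\omega_a(1+w)\right].
\end{equation}
The moments $\int_0^{2T}\Lambda\,u^j\,du$ for $j=0,\dots,4$ are $T^2$, $T^3$, $\frac76T^4$, $\frac32T^5$, and $\frac{31}{15}T^6$. Multiplying out gives rows 1--7 of Table \ref{Tab:phases}, with $w_*$ in place of $w_0$.

Two contributions remain. First, the middle arm starts with the mean of the two values of $p$, so $w_*=w_0-q^2/8+\OO(\varepsilon^3)$, where $q=k/m$. Second, there is $\mathcal{R}$. It is cubic in $k$ and $\omega_a$, and it vanishes for $G=0$ because the arms then form a parallelogram and $\tot=F(\frac12)=\Theta$. At order $\varepsilon^3kT$, both contributions are therefore $kq^2$ times a term linear in $G$ and independent of $w_0$ and $\omega_a$. We can find their sum from the Bragg phase shift at first order in $G$.

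Write $f=1+2\partial_r\Psi$, with $\partial_r^2\Psi=G$ and $\Psi(0)=\partial_r\Psi(0)=0$. The unperturbed segments have momenta $p_u$ and $p_l=p_u+k$, and slopes $r'=b_i=\frac12(m^2/p_i^2-1)$. In Eq.~\eqref{Eqn:variation}, $\delta_0S$ receives $\int p\,\partial_r\Psi\,du$ from each segment and $2k\epsilon_j\Psi$ from each vertex. The endpoint terms cancel against $\sep$ because the unperturbed interferometer closes. Thus
\begin{align}
\tot-\Theta&=\left(2k+\frac{p_l}{b_l}-\frac{p_u}{b_u}\right)\left[\Psi(b_uT+b_lT)-\Psi(b_uT)-\Psi(b_lT)\right]+\OO(G^2)\nonumber\\
&=\frac k2\,\frac{m^2}{p_up_l}\left(1+\frac{m^2}{p_up_l}\right)\int_0^T\!\!\int_0^TG(b_ux+b_ly)\,dx\,dy+\OO(G^2).
\end{align}
At $w_0=0$ we have $p_up_l=m^2$ and $b_{u,l}=\pm q/2+q^2/4+\OO(q^3)$. The phase shift is then $k\,(aT^2-\frac14q^2\Gamma T^3-\frac1{48}q^2\Gamma_1T^4)$, which gives row 8.

\section{The Recoil Rule and the Output Port}
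\label{App:recoil}

DGHK keep the laser frequencies fixed and add the spatial photon momenta in the atom's rest frame. Take a Bragg transition with equal frequencies, and keep terms through order $k^2$ and first order in the Doppler shift. Their rule changes the rapidity by $\epsilon_jq$. It therefore changes $p$ by $-\epsilon_jk(1-w_j)/f$, where $w_j$ is the velocity at pulse $j$. By Eq.~\eqref{Eqn:kick}, this is the recoil that belongs to the phase $\tilde\Phi_j=\Phi_j+kw_jz$, whereas the phase they imprint is $\Phi_j$.

Their phase shift is thus Eq.~\eqref{Eqn:mid} for $\tilde\Phi_j$, minus
\begin{equation}
k\sum_jw_j\left(\epsilon_j^uz_j^u-\epsilon_j^lz_j^l\right)=k\sum_jw_j\left(\Delta\epsilon_j\,\bar z_j+\bar\epsilon_j\,\Delta z_j\right),
\end{equation}
where a bar is the mean over the two arms. The $\bar z_j$ terms turn $\tilde\Phi_j$ back into $\Phi_j$ in $F(\frac12)$. Two differences from our result remain, and we follow the parts linear in $\Gamma$.

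First, the middle geodesic starts with velocity $w_L+q/2$ instead of $w_L+q(1+w_L)/2$. By row 2 this adds $\frac12kq\,\Gamma v_LT^3$. Second, $\bar\epsilon=(\frac12,0,\mp\frac12)$ in the slow and fast ports, while $\Delta z_1=0$. The $\Delta z_j$ terms therefore add $\pm\frac12kw_3\Delta z_3$, where $w_3=v_L+2gT$. The tidal separation of the arms is
\begin{equation}
\Delta z_3=\frac{q}{\sqrt\Gamma}\left[\sinh(2\sqrt\Gamma\,T)-2\sinh(\sqrt\Gamma\,T)\right]\approx q\,\Gamma T^3 .
\end{equation}
In total their rule adds
\begin{equation}
\frac{k^2}{2m}\,\Gamma T^3\left[v_L\pm(v_L+2gT)\right]
\end{equation}
to Eq.~\eqref{Eqn:corrected}. In the slow port the coefficients become $-\frac72$ and $-\frac{27}8$, as published. In the fast port they become $-\frac92$ and $-\frac{43}8$. With Eq.~\eqref{Eqn:kick} the two ports agree at this order, because $F(\frac12)$ is the same for both.

\end{document}
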